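\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}

\title{Optimal Error Bounds for the Uniform Airy Expansions of Bessel Functions of Imaginary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Airy function expansions of the modified Bessel functions of order $i\nu$ and argument $\nu z$ are considered. Exact integral representations are obtained for their coefficient functions. These give closed-form error bounds that hold for every $\nu>0$, every number of terms, and every nonzero $z$ in the closed right half-plane, including the turning point. For positive argument, optimal truncation leaves an error $\mathcal{O}(e^{-2\pi\nu})$ with an explicit constant, and no truncation has a uniform error smaller than $\frac12e^{-2\pi\nu}$. Matching upper and lower bounds are also found for complex argument. As applications, the coefficient series in Olver's expansions for real order are shown to be enveloping when the argument is at least the order, and all positive zeros of $K_{i\nu}$ are located with exponentially small error.
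\end{abstract}

\section{Introduction}\label{sec:intro}

Modified Bessel functions of imaginary order occur in the Kontorovich-Lebedev transform, in wave problems with exponential potentials, and in the spectral theory of automorphic forms. Often the order is large, and the argument ranges across the point where oscillation gives way to exponential behaviour. Airy function expansions suited to this situation go back to Balogh \cite{Balogh}; see also \cite[Chap.~11]{Olver} and \cite{D90}. A version with simpler coefficients was given by Dunster \cite{D24}, and it is the subject of this paper.

The underlying equation, satisfied by $z^{1/2}K_{i\nu}(\nu z)$ and $z^{1/2}I_{\pm i\nu}(\nu z)$, is
\begin{equation}\label{ode}
\frac{d^2w}{dz^2}=\left\{\nu^2\frac{z^2-1}{z^2}-\frac1{4z^2}\right\}w .
\end{equation}
We work in $\Pi=\{z\ne0:\ |\arg(z)|\le\frac12\pi\}$, which contains the turning point $z=1$. Put
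\begin{equation}\label{xi}
\xi=\tfrac23\zeta^{3/2}=(z^2-1)^{1/2}-\operatorname{arcsec}(z),\qquad
\sigma=\left(\frac{\zeta}{z^2-1}\right)^{1/2},
\end{equation}
all three being positive for $z>1$. With $\Ai_l(v)=\Ai(ve^{-2\pi il/3})$, let
\[
w_l(\nu,z)=\Ai_l(\nu^{2/3}\zeta)A(\nu,z)+\Ai_l'(\nu^{2/3}\zeta)B(\nu,z)\qquad(l=0,\pm1).
\]
In \cite{D24} the functions $A$ and $B$ are defined by the two equations
\begin{equation}\label{Idef}
I_{\pm i\nu}(\nu z)=2^{1/2}e^{\mp\pi i/6}\nu^{-1/3}e^{\pi\nu/2}\sigma^{1/2}w_{\pm1}(\nu,z),
\end{equation}
from which it follows that
\begin{equation}\label{Kdef}
K_{i\nu}(\nu z)=\frac{\pi e^{\pi\nu/2}\sigma^{1/2}}{2^{1/2}\nu^{1/3}\sinh(\pi\nu)}\,w_0(\nu,z).
\end{equation}
The main theorem of that paper \cite[Thm.~4.1]{D24}, with the re-expansion which follows it, states that
\begin{equation}\label{series}
A(\nu,z)\sim\sum_{s=0}^\infty\frac{\mathrm{A}_s(z)}{\nu^{2s}},\qquad
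B(\nu,z)\sim\frac1{\nu^{4/3}}\sum_{s=0}^\infty\frac{\mathrm{B}_s(z)}{\nu^{2s}}\qquad(\nu\to\infty),
\end{equation}
uniformly in $\Pi$. Here $\mathrm{A}_0=1$. The remaining $\mathrm{A}_s$, and all the $\zeta^{1/2}\mathrm{B}_s$, are recursively given polynomials in $(z^2-1)^{-1/2}$ and $1/\xi$ without constant term, and $\mathrm{A}_s$, $\mathrm{B}_s$ are analytic at $z=1$.

Several error bounds are known for expansions of this kind. Those of Olver \cite[Chap.~11]{Olver} involve variations of the coefficients, and Shi and Wong \cite{SW} treat $K_{i\nu}$ by integral methods. The bounds in \cite{D24}, and the general ones of Dunster, Gil and Segura \cite{DGS1,DGS2}, involve integrals of Liouville-Green (LG) coefficients along progressive paths, supplemented by Cauchy's formula near the turning point. These results are designed for a fixed number of terms, and they do not determine how much accuracy the series can deliver. Explicit inequalities for $K_{i\nu}(x)$ itself are proved in \cite{BST}.

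For real order, Howls and Olde Daalhuis \cite{HO} found the resurgence properties and late-term asymptotics of the coefficients in the Airy expansions. Nemes gave exact remainders and explicit bounds for the Debye expansions \cite{N1} and for nearly equal order and argument \cite{N2}, and proved Borel summability of LG solutions away from turning points \cite{N3}. Those bounds are not uniform through the turning point. We know of no earlier bound for the Airy expansions, of real or imaginary order, that is uniform in $z$ and has the optimal dependence on the number of terms.

We supply such a bound. Define
\begin{equation}\label{omega}
\omega=\omega(z)=2\pi+2\min\{0,\Re(\xi)\},
\end{equation}
so that $\pi\le\omega\le2\pi$ in $\Pi$, and $\omega=2\pi$ for $z>0$. We prove that
\begin{equation}\label{introbound}
\left|A(\nu,z)-\sum_{s=0}^{N-1}\frac{\mathrm{A}_s(z)}{\nu^{2s}}\right|
\le32\left(\frac{2N}{e\,\omega\nu}\right)^{2N}\qquad(\nu>0,\ z\in\Pi,\ N\ge1),
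\end{equation}
with companion bounds for $B$. Stopping at $N\approx\frac12\omega\nu$ therefore gives an error $\mathcal{O}(e^{-\omega\nu})$, uniformly in $\Pi$. Apart from the constant this cannot be improved: for each $N$ and each value of $\omega$, (\ref{introbound}) becomes false if $32$ is replaced by a number less than $\frac12$.

The use of a Stieltjes transform in the large variable to represent a remainder is due to Boyd \cite{Boyd}. Estimating it along rays inclined at an angle of order $N^{-1/2}$ is also a familiar device; see \cite{N1,N2}. What is added here is a representation of this type for the Airy coefficient functions, together with estimates of its density that are uniform in $z$.

The sections are arranged as follows. Section~\ref{sec:LG} gives an LG-type inequality for $K_{it}(tz)$ that is valid for all $t>0$. The integral representations are derived in section~\ref{sec:int}, and the main theorem and its sharpness are proved in section~\ref{sec:main}. Section~\ref{sec:real} treats the signs of the coefficients and Bessel functions of real order, and section~\ref{sec:zeros} treats the zeros of $K_{i\nu}$.

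\section{Liouville-Green Bounds}\label{sec:LG}

We recall the mapping properties of (\ref{xi}) from \cite[Sec.~2]{D24}. The functions $\zeta$ and $\sigma^{\pm1/2}$ are analytic in $\Pi$ and real for $z>0$, while $\xi$ has a cut along $(0,1]$, on which $\Re(\xi)=0$. On the imaginary axis $\Re(\xi)=-\frac12\pi$. In the closed first quadrant we have $0\le\arg(\xi)\le\frac32\pi$ and $\Re(\xi)\ge-\frac12\pi$, and every point with $\Re(\xi)\ge-\frac12\pi$, $\Im(\xi)>0$ is attained. As $z\to0$, $|\xi|\to\infty$ with $\Re(\xi)$ bounded. As $z\to\infty$, $\xi=z-\frac12\pi+o(1)$.

Two classical tools will be used. The first is Sonin's observation, verified by differentiation. If $y$ is a real solution of $y''+Qy=0$ with $Q$ positive and monotonic, then $y^2+y'^2/Q$ is monotonic in the opposite sense to $Q$, and $y'^2+Qy^2$ in the same sense.

The second is the Phragm\'en-Lindel\"of (PL) principle \cite[Sec.~5.6]{Titch}, in the following forms.
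\begin{itemize}
\item A bounded analytic function obeys the maximum principle even if finitely many boundary points are disregarded.
\item Let $F$ be analytic in a sector of opening at most $\frac12\pi$, from which a disc about the vertex may be removed. Suppose $F$ is continuous up to the boundary and $|F(t)|\le\exp\{\mathcal{O}(|t|\ln|t|)\}$ at infinity. Then $|F|$ does not exceed its supremum on the boundary. If $F\to0$ along both rays, then $F\to0$ uniformly in the sector.
\end{itemize}

For complex $v$ define, using the principal value of $v^{3/2}$,
\[
E(v)=\left|\exp\left(-\tfrac23v^{3/2}\right)\right|,\qquad
\lambda(v)=\max\left\{\tfrac15,|v|\right\}^{1/4}.
\]

\begin{lemma}\label{lem:airy}
For all complex $v$,
\begin{equation}\label{airy}
|\Ai(v)|\le\frac{E(v)}{\pi^{1/2}\lambda(v)},\qquad
|\Ai'(v)|\le\frac{7\lambda(v)E(v)}{5\pi^{1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge0$ we have \cite[Eq.~9.11.4]{DLMF}
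\[
U(r):=\Ai^2(-r)+\Bi^2(-r)=\pi^{-3/2}\int_0^\infty s^{-1/2}e^{-rs-s^3/12}\,ds .
\]
Hence $U(r)\le U(0)=4\Ai^2(0)<0.51<5^{1/2}/\pi$. Dropping the cubic term gives $U(r)\le1/(\pi r^{1/2})$ and $U''(r)\le3/(4\pi r^{5/2})$. The functions $\Ai(v)\exp(\frac23v^{3/2})$ and $v^{1/4}\Ai(v)\exp(\frac23v^{3/2})$ are bounded in the plane cut along the negative axis. On the cut their moduli are at most $5^{1/4}\pi^{-1/2}$ and $\pi^{-1/2}$, respectively. The first inequality follows by PL.

By Airy's equation, for $r\ge1$,
\[
\Ai'(-r)^2\le rU(r)+\tfrac12U''(r)\le\frac{11\,r^{1/2}}{8\pi}.
\]
For $0\le r\le1$ the $r$-derivative of $\Ai'(-r)$ is $r\Ai(-r)$, which lies in $[0,0.72r]$. Since $\Ai'(0)=-0.2588\cdots$, it follows there that $\pi\Ai'(-r)^2\le\pi\Ai'(0)^2<\frac{11}8\cdot\frac4{25}$. Thus $\pi\Ai'(v)^2\le\frac{11}8|\frac4{25}+v^{1/2}|$ on both sides of the cut. Applying PL to $(\frac4{25}+v^{1/2})^{-1/2}\Ai'(v)\exp(\frac23v^{3/2})$ yields
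\[
\pi|\Ai'(v)|^2\le\tfrac{11}8\left(\tfrac4{25}+|v|^{1/2}\right)E^2(v)
\le\tfrac{11}8\left(1+\tfrac4{25}5^{1/2}\right)\lambda^2(v)E^2(v).
\]
The constant is less than $(7/5)^2$.
\end{proof}

Next consider the oscillatory interval $0<x<1$. Let $s=(1-x^2)^{1/2}$ and
\begin{equation}\label{eta}
\eta=|\xi(x)|=\int_0^s\frac{u^2\,du}{1-u^2}.
\end{equation}
The Liouville transformation of (\ref{ode}), with $t$ in place of $\nu$, shows that $f=s^{1/2}K_{it}(tx)$ satisfies
\begin{equation}\label{normal}
\frac{d^2f}{d\eta^2}+(t^2+\phi)f=0,\qquad \phi=\frac{(1-s^2)(5-s^2)}{4s^6}.
\end{equation}
The function $\phi$ is positive and decreases to zero as $\eta$ increases. We shall also use the connection formula
\begin{equation}\label{conn}
2i\sinh(\pi t)K_{it}(y)=\pi\{I_{-it}(y)-I_{it}(y)\}.
\end{equation}

\begin{theorem}\label{thm:K}
For $t>0$ and $z\in\Pi$,
\begin{equation}\label{Kbound}
\left|(z^2-1)^{1/4}e^{t\xi}K_{it}(tz)\right|\le\Lambda:=\left\{\frac{\pi}{t\sinh(\pi t)}\right\}^{1/2}.
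\end{equation}
\end{theorem}

\begin{proof}
The function on the left is analytic in the open half-plane cut along $(0,1]$. It is bounded near $0$ and $\infty$ by the limiting forms of $K_{it}$. By PL and conjugate symmetry, it suffices to prove (\ref{Kbound}) on $(0,1)$ and on the positive imaginary axis.

From (\ref{conn}), the power series of $I_{\pm it}$, and $|\Gamma(1+it)|^2=\pi t/\sinh(\pi t)$, we have
\begin{equation}\label{small}
K_{it}(tz)=cz^{it}+\bar cz^{-it}+\mathcal{O}(z^2)\qquad(z\to0),\qquad|c|=\tfrac12\Lambda,
\end{equation}
and this may be differentiated. On $(0,1)$, Sonin's function $f^2+f'^2/(t^2+\phi)$ for (\ref{normal}) increases with $\eta$, and by (\ref{small}) its limit is $\Lambda^2$. Hence $|f|\le\Lambda$, as required.

Now let $y(x)=\Re\{e^{i\gamma}K_{it}(itx)\}$, where $x>0$ and $\gamma$ is real. As a function of $\ln x$ it satisfies $y''+t^2(1+x^2)y=0$, whose coefficient is increasing. So $|y|$ is bounded by its limiting amplitude as $x\to0$, which by (\ref{small}) is at most $\Lambda\cosh(\frac12\pi t)$.

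As a function of $x$, the product $x^{1/2}y$ satisfies an equation of the same type with the decreasing coefficient $t^2+(t^2+\frac14)x^{-2}$. So $x^{1/2}|y|$ is bounded by its limiting amplitude at infinity, which is $(\pi/(2t))^{1/2}=\Lambda\{\frac12\sinh(\pi t)\}^{1/2}$. As $\gamma$ is arbitrary,
\[
(1+x^2)|K_{it}(itx)|^4\le\Lambda^4\left\{\cosh^4(\tfrac12\pi t)+\tfrac14\sinh^2(\pi t)\right\}
=\Lambda^4\cosh^2(\tfrac12\pi t)\cosh(\pi t)\le\Lambda^4e^{2\pi t}.
\]
Since $|e^{t\xi}|=e^{-\pi t/2}$ on the imaginary axis, this is (\ref{Kbound}).
\end{proof}

To get a bound that remains finite at the turning point, we normalise $K_{it}$ so that it resembles $\Ai$. Let
\begin{equation}\label{W}
W(t,z)=\frac{t^{1/3}e^{\pi t/2}}{2^{1/2}\pi\sigma^{1/2}}K_{it}(tz),\qquad
v=t^{2/3}\zeta,\qquad h(t)=1+\frac1{2\pi t}.
\end{equation}

\begin{corollary}\label{cor:W}
For $t>0$ and $z\in\Pi$,
\begin{equation}\label{Wbound}
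|W(t,z)|\le\frac{h^{2/3}(t)E(v)}{\pi^{1/2}\lambda(v)} .
\end{equation}
\end{corollary}

\begin{proof}
Here $E(v)=|e^{-t\xi}|$. Since $(1-e^{-2\pi t})^{-1}\le h$, Theorem~\ref{thm:K} gives
\begin{equation}\label{W1}
|v|^{1/4}|We^{t\xi}|\le\pi^{-1/2}h^{1/2}.
\end{equation}
This settles the case $|v|\ge\frac15$. It remains to show that $|We^{t\xi}|\le5^{1/4}\pi^{-1/2}h^{2/3}$.

Put $\rho=(6t+2/\pi)^{-1}$, so that $\rho<\frac12\pi$ and $t\rho<\frac16$. If $|\xi|\ge\rho$ then $|v|^{-1/4}\le(\frac32t\rho)^{-1/6}\le(4h)^{1/6}$, and (\ref{W1}) gives
\[
|We^{t\xi}|\le4^{1/6}\pi^{-1/2}h^{2/3}.
\]
The set $\{z\in\Pi:|\xi|\le\rho\}$ is a compact subset of the open half-plane, where $W$ is analytic. By the maximum principle, $|W|\le(4e)^{1/6}\pi^{-1/2}h^{2/3}$ on this set.

Consequently $We^{t\xi}$ is bounded in the cut half-plane, and its modulus is at most $(4e)^{1/6}\pi^{-1/2}h^{2/3}$ on $(0,1]$ and on the imaginary axis. By PL the same bound holds throughout. Finally, $(4e)^{1/6}<5^{1/4}$.
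\end{proof}

\section{Integral Representations}\label{sec:int}

We now let $t$ be complex, with $|\arg(t)|\le\pi$, and continue the Bessel functions analytically in $t$. Unless otherwise indicated, Airy functions and their derivatives are evaluated at $v=t^{2/3}\zeta$. Put
\[
C_\pm=\Bi\mp i\Ai=2e^{\mp\pi i/6}\Ai_{\pm1},\qquad
V_\pm(t,z)=2^{1/2}t^{1/3}e^{-\pi t/2}\sigma^{-1/2}I_{\pm it}(tz),
\]
and note that $\Ai\,C_\pm'-\Ai'C_\pm=1/\pi$. Equations (\ref{Idef}) and (\ref{Kdef}) become
\begin{equation}\label{AB}
\Ai\,A+\Ai'B=(1-e^{-2\pi t})W,\qquad C_\pm A+C_\pm'B=V_\pm .
\end{equation}

Define two further pairs of coefficient functions by omitting the exponentially small term:
\begin{equation}\label{ABpm}
\Ai\,A^\pm+\Ai'B^\pm=W,\qquad C_\pm A^\pm+C_\pm'B^\pm=V_\pm .
\end{equation}
Thus $A^\pm=\pi(WC_\pm'-V_\pm\Ai')$ and $B^\pm=\pi(V_\pm\Ai-WC_\pm)$. Comparison with (\ref{AB}) shows that
\begin{equation}\label{diff}
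A=A^\pm-\pi e^{-2\pi t}WC_\pm',\qquad B=B^\pm+\pi e^{-2\pi t}WC_\pm .
\end{equation}
Subtracting, we obtain $A^+-A^-=\pi ip$ and $B^+-B^-=\pi iq$, where
\begin{equation}\label{pq}
p(t,z)=-2e^{-2\pi t}W(t,z)\Ai'(t^{2/3}\zeta),\qquad
q(t,z)=2e^{-2\pi t}W(t,z)\Ai(t^{2/3}\zeta).
\end{equation}
For $\tau>0$ we have $e^{-2\pi\tau}E^2(\tau^{2/3}\zeta)\le e^{-\omega\tau}$. Hence, by (\ref{airy}) and (\ref{Wbound}),
\begin{equation}\label{pqbound}
|p(\tau,z)|\le\frac{14}{5\pi}h^{2/3}(\tau)e^{-\omega\tau},\qquad
|q(\tau,z)|\le\frac{2h^{2/3}(\tau)e^{-\omega\tau}}{\pi\lambda^2(\tau^{2/3}\zeta)} .
\end{equation}

Only crude estimates are needed for complex $t$. For fixed $z$, each of $W$, $V_\pm$, $A$, $B$, $A^\pm$, $B^\pm$ is
\begin{equation}\label{crude}
\mathcal{O}\left(|t|^{1/3}\ln(1/|t|)\right)\quad(t\to0),\qquad
\text{at most }\exp\{\mathcal{O}(|t|\ln|t|)\}\text{ in modulus}\quad(t\to\infty).
\end{equation}
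For $V_\pm$ this follows from the power series, because $|1/\Gamma(1+k\pm it)|\le\exp\{\mathcal{O}(|t|\ln|t|)\}$ uniformly in $k\ge0$. For $W$ use (\ref{conn}), together with the maximum principle in small discs about the nonzero zeros of $\sinh(\pi t)$. The Airy functions are bounded near $t=0$ and are of exponential type in $t$, so the remaining cases follow.

The functions $A^+$ and $B^+$ also govern the Bessel functions of real order. For $\mu>0$ put
\begin{equation}\label{calAB}
\mathcal{A}(\mu,z)=A^+(\mu e^{-\pi i/2},z),\qquad
\mathcal{B}(\mu,z)=e^{-2\pi i/3}B^+(\mu e^{-\pi i/2},z),\qquad \hat v=-\mu^{2/3}\zeta .
\end{equation}
At $t=\mu e^{-\pi i/2}$ we have $v=e^{2\pi i/3}\hat v$, and by \cite[Eqs.~10.27.6 and 10.27.8]{DLMF}
\[
V_+=2^{1/2}e^{-\pi i/6}\mu^{1/3}\sigma^{-1/2}J_\mu(\mu z),\qquad
W=2^{-3/2}e^{\pi i/3}\mu^{1/3}\sigma^{-1/2}H^{(1)}_\mu(\mu z).
\]
Since $C_+(v)=2e^{-\pi i/6}\Ai(\hat v)$ and $\Ai(v)=\frac12e^{\pi i/3}\{\Ai(\hat v)-i\Bi(\hat v)\}$, equations (\ref{ABpm}) are equivalent to
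\begin{equation}\label{JY}
\begin{aligned}
J_\mu(\mu z)&=(2\sigma)^{1/2}\mu^{-1/3}\{\Ai(\hat v)\mathcal{A}+\Ai'(\hat v)\mathcal{B}\},\\
Y_\mu(\mu z)&=-(2\sigma)^{1/2}\mu^{-1/3}\{\Bi(\hat v)\mathcal{A}+\Bi'(\hat v)\mathcal{B}\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:int}
For $z\in\Pi$ and $0<\mp\arg(t)<\pi$,
\begin{equation}\label{stieltjes}
A^\pm(t,z)=1+\int_0^\infty\frac{\tau\,p(\tau,z)}{t^2-\tau^2}\,d\tau,\qquad
B^\pm(t,z)=t^{2/3}\int_0^\infty\frac{\tau^{1/3}q(\tau,z)}{t^2-\tau^2}\,d\tau .
\end{equation}
\end{theorem}

\begin{proof}
Fix $z=x>1$. Let $F(t)$ be either $A^+-1$ or $t^{-2/3}B^+$, considered in the quadrant $-\frac12\pi\le\arg(t)\le0$.

On the ray $t=\mu e^{-\pi i/2}$, $F$ equals $\mathcal{A}-1$ or $-\mu^{-2/3}\mathcal{B}$, and these are real by (\ref{JY}). Solving (\ref{JY}) and inserting the leading terms of Olver's expansions \cite[Eqs.~10.20.4 and 10.20.5]{DLMF} shows that $\mathcal{A}\to1$ and $\mathcal{B}\to0$ as $\mu\to\infty$.

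On the positive axis, $WC_+$ and $WC_+'$ are bounded for $t\ge1$ by (\ref{airy}) and (\ref{Wbound}). Hence $F\to0$ there, by (\ref{series}) and (\ref{diff}). In view of (\ref{crude}), PL shows that $F\to0$ uniformly as $t\to\infty$ in the quadrant.

Regard $F$ as a function of $t^2$ in the lower half-plane. It is real on the negative axis, so it extends by reflection to the plane cut along $[0,\infty)$. It vanishes at infinity, and by (\ref{crude}) it is $o(|t|^{-1})$ at the origin. Cauchy's formula on a keyhole contour gives
\[
F(t)=\frac2\pi\int_0^\infty\frac{\tau\,\Im\{F(\tau)\}}{t^2-\tau^2}\,d\tau .
\]
For $\tau>0$ the functions $A^-$, $B^-$ are the conjugates of $A^+$, $B^+$. Therefore $\Im(A^+)=\frac12\pi p$ and $\Im(B^+)=\frac12\pi q$. This proves (\ref{stieltjes}) with the upper signs for $-\frac12\pi\le\arg(t)<0$, and then for $-\pi<\arg(t)<0$ by continuation. The lower signs follow by conjugation.

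Finally, by (\ref{pqbound}) the integrals converge uniformly for $z\in\Pi$. Both sides of (\ref{stieltjes}) are thus analytic in the interior of $\Pi$ and continuous in $\Pi$, and the identities extend from $x>1$ to all of $\Pi$.
\end{proof}

\section{Airy Expansions}\label{sec:main}

For $N\ge1$ define the remainders in (\ref{series}) by
\begin{equation}\label{rem}
A(\nu,z)=\sum_{s=0}^{N-1}\frac{\mathrm{A}_s(z)}{\nu^{2s}}+R_N^A(\nu,z),\qquad
B(\nu,z)=\frac1{\nu^{4/3}}\sum_{s=0}^{N-1}\frac{\mathrm{B}_s(z)}{\nu^{2s}}+R_N^B(\nu,z),
\end{equation}
and write $G_m(u)=\{m/(eu)\}^m$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $z\in\Pi$, and let $\omega$, $p$ and $q$ be given by (\ref{omega}) and (\ref{pq}). The coefficients in (\ref{series}) are
\begin{equation}\label{moments}
\mathrm{A}_s(z)=\int_0^\infty\tau^{2s-1}p(\tau,z)\,d\tau\quad(s\ge1),\qquad
\mathrm{B}_s(z)=\int_0^\infty\tau^{2s+1/3}q(\tau,z)\,d\tau\quad(s\ge0).
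\end{equation}
For all $\nu>0$ and $N\ge1$,
\begin{align}
|R_N^A(\nu,z)|&\le32\,G_{2N}(\omega\nu),\label{b1}\\
|R_N^B(\nu,z)|&\le32\,G_{2N+4/3}(\omega\nu),\label{b2}\\
\nu^{1/3}|\zeta|^{1/2}|R_N^B(\nu,z)|&\le32\,G_{2N+1}(\omega\nu).\label{b3}
\end{align}
If $\omega\nu\ge2$ and $N=\lfloor\frac12\omega\nu\rfloor$, then each of the three left-hand sides is at most
\begin{equation}\label{opt}
32\exp\left\{-\omega\nu+\frac4{\omega\nu}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
Until the last step we take (\ref{moments}), with $\mathrm{A}_0=1$, as the definition of the coefficients in (\ref{rem}). By conjugate symmetry we may assume that $z$ lies in the closed first quadrant.

\emph{Step 1: a common form for the three bounds.}
Define a number $m\ge2$, a function $Y(t)$, an operator $D$ and a constant $\kappa$ as follows, where any fixed value of $\zeta^{1/2}$ may be used.
\[
\begin{array}{c|cccc}
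\text{bound}&m&Y(t)&Df&\kappa\\ \hline
(\ref{b1})&2N&t^mR_N^A(t,z)&f'(v)&7/5\\
(\ref{b2})&2N+\frac43&t^mR_N^B(t,z)&-f(v)&5^{1/2}\\
(\ref{b3})&2N+1&t^{m+1/3}\zeta^{1/2}R_N^B(t,z)&-t^{1/3}\zeta^{1/2}f(v)&1
\end{array}
\]
Let $Y^\pm$ be formed in the same way from $A^\pm$ and $B^\pm$. By (\ref{diff}),
\begin{equation}\label{Ydiff}
Y=Y^\pm-\pi t^me^{-2\pi t}W\,DC_\pm,\qquad
Y^-=Y^++2\pi it^me^{-2\pi t}W\,D\Ai .
\end{equation}
Put $k(t)=-2e^{-2\pi t}W\,D\Ai$. Expanding $(t^2-\tau^2)^{-1}$ in (\ref{stieltjes}) as a finite geometric sum with remainder, we obtain in all three cases
\begin{equation}\label{Yint}
Y^\pm(t)=t^2\int_0^\infty\frac{\tau^{m-1}k(\tau)}{t^2-\tau^2}\,d\tau\qquad(0<\mp\arg(t)<\pi).
\end{equation}

Write $\lambda=\lambda(v)$, $E=E(v)$ and $E_\pm=E(ve^{\mp2\pi i/3})$. Since $\lambda^{-2}\le5^{1/2}$ and $|v|^{1/2}\le\lambda^2$, Lemma~\ref{lem:airy} gives
\begin{equation}\label{Dbound}
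|D\Ai|\le\kappa\pi^{-1/2}\lambda E,\qquad|DC_\pm|\le2\kappa\pi^{-1/2}\lambda E_\pm .
\end{equation}
Also, because $\omega\le2\pi$,
\begin{equation}\label{hbound}
h^{2/3}(\tau)\le\left(1+\frac1{\omega\tau}\right)^{2/3}\le1+\frac2{3\omega\tau}\qquad(\tau>0).
\end{equation}

\emph{Step 2: estimates on two rays.}
Choose $\theta\in(0,\frac14\pi]$ so that $\sin^2\theta=1/m$, and let $\arg(t)=\mp\theta$. Then
\begin{equation}\label{denom}
|t^2-\tau^2|\ge\max\{|t|,\tau\}^2\sin(2\theta)\qquad(\tau>0).
\end{equation}
By (\ref{Wbound}) and (\ref{Dbound}), $|k(\tau)|\le2\kappa\pi^{-1}h^{2/3}(\tau)e^{-\omega\tau}$. Thus (\ref{Yint}), (\ref{hbound}) and (\ref{denom}) give
\begin{equation}\label{P1}
|Y^\pm(t)|\le\kappa\omega^{-m}P_1,\qquad
P_1=\frac{2\{\Gamma(m)+\frac23\Gamma(m-1)\}}{\pi\sin(2\theta)} .
\end{equation}

We also need a bound for $W$ on these rays, and this comes from Theorem~\ref{thm:int} itself. By (\ref{hbound}) and Jensen's inequality,
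\[
H:=\int_0^\infty h^{2/3}(\tau)e^{-\omega\tau}d\tau
\le\frac1\omega\int_0^\infty(1+u)^{2/3}u^{-2/3}e^{-u}\,du
\le\frac{\Gamma(\frac13)(\frac43)^{2/3}}{\omega}<\frac{3.25}\omega .
\]
Note that $\lambda^2(v)/\lambda^2(\tau^{2/3}\zeta)\le\max\{1,|t|/\tau\}^{1/3}$. From (\ref{pqbound}), (\ref{stieltjes}) and (\ref{denom}) we therefore get
\[
|A^\pm-1|\le\frac{14H}{5\pi|t|\sin(2\theta)},\qquad
\lambda^2|B^\pm|\le\frac{2H}{\pi|t|\sin(2\theta)} .
\]
Insert these in $W=\Ai\,A^\pm+\Ai'B^\pm$ and use (\ref{airy}). Since $28\times3.25/(5\pi)<5.8$, the result is
\begin{equation}\label{Wray}
|W(t,z)|\le\frac{E}{\pi^{1/2}\lambda}\left\{1+\frac{5.8}{\omega|t|\sin(2\theta)}\right\}\qquad(\arg(t)=\mp\theta).
\end{equation}

Now $\max_{u>0}u^ne^{-u\cos\theta}=\{n/(e\cos\theta)\}^n$. It follows from (\ref{Dbound}) and (\ref{Wray}) that, on either ray, the term containing $DC_\pm$ in (\ref{Ydiff}) has modulus at most $\kappa\omega^{-m}P_2$, where
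\begin{equation}\label{P2}
P_2=2\left(\frac m{e\cos\theta}\right)^m+\frac{11.6}{\sin(2\theta)}\left(\frac{m-1}{e\cos\theta}\right)^{m-1},
\end{equation}
provided that
\begin{equation}\label{cond}
|e^{-2\pi t}|EE_\pm\le e^{-\omega|t|\cos\theta}.
\end{equation}
The term containing $D\Ai$ has the same bound, provided that (\ref{cond}) holds with $E^2$ in place of $EE_\pm$.

To check these conditions, let $|\arg(t)|\le\theta$ and put $\chi=\arg(t)+\arg(\xi)\in[-\frac14\pi,\frac74\pi]$. (At $z=1$ take $\arg(\xi)=0$.) From the definitions,
\begin{equation}\label{Es}
E=\begin{cases}|e^{-t\xi}|&(\chi\le\frac32\pi)\\ |e^{t\xi}|&(\chi\ge\frac32\pi)\end{cases},\qquad
E_+=|e^{t\xi}|,\qquad
E_-=\begin{cases}|e^{t\xi}|&(\chi\le\frac12\pi)\\ |e^{-t\xi}|&(\chi\ge\frac12\pi)\end{cases}.
\end{equation}
Moreover, if $\Im(t)\Im(\xi)\le0$ then $\Re(t\xi)\ge\Re(t)\Re(\xi)$, and so
\begin{equation}\label{decay}
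|e^{-2\pi t-2t\xi}|\le e^{-\omega\Re(t)} .
\end{equation}

\emph{Step 3: the case $\pi\le\arg(\xi)\le\frac32\pi$.}
On the ray $\arg(t)=-\theta$ we have $EE_+=1$. On the ray $\arg(t)=\theta$ the product $EE_-$ is either $1$ or $|e^{-2t\xi}|$, and (\ref{decay}) applies. So (\ref{cond}) holds with the upper sign on the lower ray, and with the lower sign on the upper ray.

By (\ref{Ydiff}) and (\ref{P1}), $|Y|\le\kappa\omega^{-m}(P_1+P_2)$ on both rays. By (\ref{crude}), $Y\to0$ as $t\to0$, and PL applies in the sector $|\arg(t)|\le\theta$. Hence the same bound holds at $t=\nu$.

\emph{Step 4: the case $0\le\arg(\xi)\le\pi$.}
Here we apply PL to $Y^-$. On the upper ray $Y^-$ is bounded by (\ref{P1}). On the lower ray $E^2=|e^{-2t\xi}|$ and (\ref{decay}) applies, so the second identity in (\ref{Ydiff}) can be used. It follows that $|Y^-(\nu)|\le\kappa\omega^{-m}(P_1+P_2)$.

At $t=\nu$, (\ref{Es}) gives $e^{-2\pi\nu}EE_-=e^{-\omega\nu}$. By (\ref{Wbound}), (\ref{Ydiff}), (\ref{Dbound}) and (\ref{hbound}),
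\[
|Y(\nu)-Y^-(\nu)|\le2\kappa\nu^m\left(1+\frac2{3\omega\nu}\right)e^{-\omega\nu}\le\kappa\omega^{-m}P_3,\qquad
P_3=2\left(\frac me\right)^m+\frac43\left(\frac{m-1}e\right)^{m-1}.
\]

\emph{Step 5: the constants.}
In both cases $|Y(\nu)|\le\kappa\omega^{-m}(P_1+P_2+P_3)$. Put $r=1-1/m=\cos^2\theta$, and use $\Gamma(m)\le(2\pi/m)^{1/2}(m/e)^me^{1/(12m)}$. This gives $\nu^{-m}|Y(\nu)|\le\kappa\,c(m)G_m(\omega\nu)$, where
\[
c(m)=\left(\frac2{\pi r}\right)^{1/2}e^{1/(12m)}\left(1+\frac2{3(m-1)}\right)
+2r^{-m/2}+\frac{5.8\,e\,r^{(m-1)/2}}{(m-1)^{1/2}}+2+\frac{4e\,r^{m-1}}{3m}.
\]
Each term is nonincreasing for $m\ge2$, and
\begin{align*}
c(2)&<1.97+4+11.15+2+0.91<20.1,\\
c(\tfrac{10}3)&<1.26+3.63+6.81+2+0.48<14.2 .
\end{align*}
Both $\frac75\times20.1$ and $5^{1/2}\times14.2$ are less than $32$. This proves (\ref{b1})--(\ref{b3}).

These bounds show that the integrals (\ref{moments}) are the coefficients of asymptotic expansions of $A$ and $B$ of the form (\ref{series}). By uniqueness they agree with the coefficients of \cite{D24}. Finally, $\ln y\le y-1$ implies $G_m(u)\le\exp\{-u+(m-u)^2/u\}$. For $u=\omega\nu$ and $N=\lfloor\frac12u\rfloor$ we have $|m-u|\le2$ in all three cases, and (\ref{opt}) follows.
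\end{proof}

The bounds transfer at once to the Bessel functions. By Lemma~\ref{lem:airy}, truncating both series after $N$ terms changes $w_l(\nu,z)$ in (\ref{Idef}) and (\ref{Kdef}) by at most
\begin{equation}\label{wl}
\frac{E(ve^{-2\pi il/3})}{\pi^{1/2}\lambda(v)}\left\{|R_N^A|+\tfrac75\lambda^2(v)|R_N^B|\right\}\qquad(v=\nu^{2/3}\zeta).
\end{equation}
Here $\lambda^2(v)|R_N^B|$ does not exceed the larger of the bounds (\ref{b2}) and (\ref{b3}).

We next show that the rate in (\ref{opt}) is the true limit of the series.

\begin{theorem}\label{thm:sharp}
Let $\nu>0$, $N\ge1$ and $\pi\le\omega_0\le2\pi$. On the set $\{z\in\Pi:\omega(z)=\omega_0\}$, each of $|R_N^A|$ and $\nu^{1/3}|\zeta|^{1/2}|R_N^B|$ has supremum at least $\frac12e^{-\omega_0\nu}$. For $\omega_0=2\pi$ the suprema may be taken over $z>0$. In particular, for no $N$ and $\omega_0$ can the constant in (\ref{b1}) or (\ref{b3}) be replaced on this set by a number less than $\frac12$.
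\end{theorem}

\begin{proof}
Take $t=\nu$, and let $z\to\infty$ in the first quadrant. If $\omega_0=2\pi$ we do so along the real axis, and otherwise along the curve $\Re(\xi)=\frac12\omega_0-\pi$. By the large-argument forms in \cite[Sec.~9.7, Eqs.~10.40.2 and 10.40.5]{DLMF},
\begin{gather*}
W\sim\Ai\sim-v^{-1/2}\Ai'\sim\frac{e^{-\nu\xi}}{2\pi^{1/2}v^{1/4}},\qquad
C_+\sim v^{-1/2}C_+'\sim\frac{e^{\nu\xi}}{\pi^{1/2}v^{1/4}},\\
V_+=\frac{e^{\nu\xi}\{1+o(1)\}+ie^{-2\pi\nu-\nu\xi}\{1+o(1)\}}{\pi^{1/2}v^{1/4}} .
\end{gather*}
Solving (\ref{AB}), we find
\[
A=1-\tfrac12e^{-2\pi\nu}(1-ie^{-2\nu\xi})+o(1),\qquad
v^{1/2}B=\tfrac12e^{-2\pi\nu}(1+ie^{-2\nu\xi})+o(1).
\]
The coefficients $\mathrm{A}_s$ ($s\ge1$) and $\zeta^{1/2}\mathrm{B}_s$ tend to zero. On the real axis, both quantities in the theorem therefore tend to $\frac12e^{-2\pi\nu}$. On the curve, $e^{-2\nu\xi}$ has constant modulus and unbounded phase, so both have upper limit $\frac12(e^{-2\pi\nu}+e^{-\omega_0\nu})$.

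For the last assertion take $\nu=m/\omega_0$, where $m=2N$ or $2N+1$. Then $G_m(\omega_0\nu)=e^{-\omega_0\nu}$.
\end{proof}

For example, if $\nu=10$ and $N=31$, then $|R_N^A|<1.8\times10^{-26}$ for all $z>0$, and no choice of $N$ brings the supremum below $2.5\times10^{-28}$. Theorem~\ref{thm:sharp} concerns suprema over level sets of $\omega$, and at individual points the error may be smaller. We have not tried to optimise the constant $32$; note that $c(m)$ decreases to a limit below $6.1$.

\section{Signs of the coefficients and Bessel functions of real order}\label{sec:real}

As a function of $\ln x$, $K_{it}(tx)$ satisfies $K''=t^2(x^2-1)K$. For $t>0$ it is positive and decreasing when $x$ is large, and by convexity it remains so down to $x=1$. Since $\Ai>0>\Ai'$ on $[0,\infty)$, we deduce that
\begin{equation}\label{pos}
W(\tau,x)>0,\qquad p(\tau,x)>0,\qquad q(\tau,x)>0\qquad(\tau>0,\ x\ge1).
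\end{equation}
This has the following consequence for Olver's expansions of $J_\mu(\mu z)$ and $Y_\mu(\mu z)$, whose variable is $-\zeta$ in our notation.

\begin{theorem}\label{thm:real}
Let $\mu>0$, $z\in\Pi$ and $N\ge1$. The coefficient functions in (\ref{JY}) satisfy
\begin{align}
\mathcal{A}(\mu,z)&=\sum_{s=0}^{N-1}\frac{(-1)^s\mathrm{A}_s(z)}{\mu^{2s}}
+\frac{(-1)^N}{\mu^{2N}}\int_0^\infty\frac{\tau^{2N-1}p(\tau,z)}{1+\tau^2/\mu^2}\,d\tau,\label{realA}\\
\mathcal{B}(\mu,z)&=\sum_{s=0}^{N-1}\frac{(-1)^s\mathrm{B}_s(z)}{\mu^{2s+4/3}}
+\frac{(-1)^N}{\mu^{2N+4/3}}\int_0^\infty\frac{\tau^{2N+1/3}q(\tau,z)}{1+\tau^2/\mu^2}\,d\tau .\label{realB}
\end{align}
The two remainders have modulus at most $2\Gamma(m)(\omega\mu)^{-m}$, with $m=2N$ and $m=2N+\frac43$ respectively. If $z=x\ge1$, then $\mathrm{A}_s(x)>0$ and $\mathrm{B}_s(x)>0$ for every $s$. In this case each remainder has the sign of the first neglected term and is smaller in absolute value.
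\end{theorem}

\begin{proof}
Set $t=\mu e^{-\pi i/2}$ in (\ref{stieltjes}), expand $(\mu^2+\tau^2)^{-1}$, and use (\ref{calAB}) and (\ref{moments}). This gives (\ref{realA}) and (\ref{realB}). By (\ref{pqbound}) and (\ref{hbound}) the remainders are bounded by $\Gamma(m)(\omega\mu)^{-m}$ times $\frac{14}{5\pi}\cdot\frac53$ and $\frac{2\sqrt5}{\pi}\cdot\frac97$, respectively. Both factors are less than $2$. The last two assertions follow from (\ref{moments}) and (\ref{pos}).
\end{proof}

Positivity also shows that the leading Airy approximation to $K_{i\nu}$ is an upper bound beyond the turning point, for every order. This may be compared with the elementary bounds of \cite{BST}.

\begin{corollary}
For $\nu>0$ and $x\ge1$,
\[
0<K_{i\nu}(\nu x)<2^{1/2}\pi\nu^{-1/3}e^{-\pi\nu/2}\sigma^{1/2}\Ai(\nu^{2/3}\zeta).
\]
\end{corollary}

\begin{proof}
Let $u_t(s)=\Ai(t^{2/3}s)$, so that $(u_t'u_\tau-u_tu_\tau')'=(t^2-\tau^2)s\,u_tu_\tau$. For $-\frac12\pi<\arg(t)<0$, substitute (\ref{stieltjes}) into $W=\Ai\,A^++\Ai'B^+$. This yields
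\[
W(t,x)=u_t(\zeta)-2\int_0^\infty\tau^{1/3}e^{-2\pi\tau}W(\tau,x)\int_\zeta^\infty s\,u_t(s)u_\tau(s)\,ds\,d\tau .
\]
By dominated convergence this remains true at $t=\nu$. The double integral is then positive, since $\zeta\ge0$. Hence $0<W(\nu,x)<\Ai(\nu^{2/3}\zeta)$.
\end{proof}

\section{Positive zeros of $K_{i\nu}(t)$}\label{sec:zeros}

Asymptotic expansions of these zeros, uniform in the index, are given without error bounds in \cite[Sec.~5]{D24}. For real order, explicit bounds for a three-term uniform approximation are obtained in \cite{DZ}. We show that the optimally truncated Airy expansion locates every positive zero of $K_{i\nu}$ to exponential accuracy.

Let $N=\lfloor\pi\nu\rfloor$ and
\[
S(\nu,x)=\Ai(\nu^{2/3}\zeta)\sum_{s=0}^{N-1}\frac{\mathrm{A}_s(x)}{\nu^{2s}}
+\frac{\Ai'(\nu^{2/3}\zeta)}{\nu^{4/3}}\sum_{s=0}^{N-1}\frac{\mathrm{B}_s(x)}{\nu^{2s}} .
\]
By (\ref{pos}) all positive zeros of $K_{i\nu}(\nu x)$ lie in $(0,1)$. There we measure distance by the variable $\eta$ of (\ref{eta}).

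\begin{theorem}\label{thm:zeros}
Let $\nu\ge2$ and $d=110\,\nu^{-1}e^{-2\pi\nu}$. Every positive zero $x$ of $K_{i\nu}(\nu x)$ satisfies $\nu\eta(x)\ge\frac12\pi$, and there is a zero $\tilde x\in(0,1)$ of $S(\nu,\cdot)$ such that
\begin{equation}\label{zero}
|\eta(\tilde x)-\eta(x)|\le d .
\end{equation}
Conversely, if $\tilde x\in(0,1)$ is a zero of $S(\nu,\cdot)$ with $\nu\eta(\tilde x)\ge\frac32$, then (\ref{zero}) holds for some zero $x$ of $K_{i\nu}(\nu x)$.
\end{theorem}

\begin{proof}
Write $K=K_{i\nu}(\nu x)$ and let $x_1$ be its largest zero. Since $K$ is positive and decreasing at $x=1$, its maximum $K_*$ on $[x_1,1]$ is attained at an interior point $x_*$. Sonin's function for the equation in $\ln x$ equals $K^2+\nu^{-2}(dK/d\eta)^2$, and it increases with $x$ on $(0,1)$. It is therefore at most $K_*^2$ on $[x_1,x_*]$. Integrating this differential inequality gives $\nu\{\eta(x_1)-\eta(x_*)\}\ge\frac12\pi$, which proves the first assertion.

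Now regard $f=\pi^{1/2}|v|^{1/4}w_0(\nu,x)$ and $g=\pi^{1/2}|v|^{1/4}S(\nu,x)$, where $v=\nu^{2/3}\zeta$, as functions of $\eta$. By (\ref{opt}) and (\ref{wl}),
\[
|f-g|\le\tfrac{12}5\cdot32\,e^{1/\pi}e^{-2\pi\nu}<\delta:=106\,e^{-2\pi\nu}<4\times10^{-4}.
\]
The function $f$ solves (\ref{normal}) with $t=\nu$. By (\ref{Kdef}) and (\ref{small}) its limiting amplitude is $(1-e^{-2\pi\nu})^{1/2}$. Sonin's second function decreases with $\eta$, and so
\[
f'^2+(\nu^2+\phi)f^2\ge\nu^2(1-e^{-2\pi\nu}).
\]
From (\ref{eta}),
\[
(1-s^2)^{1/2}\eta\le s^3\int_0^1\frac{u^2\,du}{(1-u^2)^{1/2}}=\tfrac14\pi s^3,
\]
whence $\phi\eta^2\le5\pi^2/64<1$. It follows that
\begin{equation}\label{slope}
|f'|\ge0.99\,\nu\qquad\text{whenever }\nu\eta\ge1\text{ and }|f|\le2\delta .
\end{equation}

Note that $0.99\,\nu d>\delta$ and $\nu d<10^{-3}$. By (\ref{slope}), within distance $d$ of any of its zeros $f$ takes values greater than $\delta$ and values less than $-\delta$. So $g$ changes sign there. Conversely, at a zero of $g$ with $\nu\eta\ge\frac32$ we have $|f|\le\delta$. Moving in the direction in which $|f|$ decreases, we reach a zero of $f$ within distance $d$.
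\end{proof}

Finally, $|d\ln x/d\eta|=(1-x^2)^{-1/2}$ is $\mathcal{O}(\nu^{1/3})$ for $\nu\eta\ge1$. Thus (\ref{zero}) corresponds to a relative error $\mathcal{O}(\nu^{-2/3}e^{-2\pi\nu})$ in $x$, uniformly over all the positive zeros.

\end{document}
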